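# Coexisting Quasiperiodic Localized States in Two-Dimensional Hexagonally Packed Magnetic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the damped, driven model of Chong et al. for a hexagonal array of repelling magnets with a light defect. Their experiments and simulations produced localized states that appear to be quasiperiodic. We prove that attracting quasiperiodic localized states exist in this model and that arbitrarily many of them coexist, at a single drive amplitude and frequency, when the damping is weak enough. This holds for every finite lattice size, every drive angle, and all but finitely many of the mass ratios that support a defect mode. We also construct asymmetric nonlinear localized modes on both finite and infinite lattices, and we determine their onset amplitude to leading order. They occur for every drive angle, including the symmetry axes.

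## I. INTRODUCTION

A discrete breather is a vibration of a nonlinear lattice that is periodic in time and concentrated in space [1]. Existence proofs use weak coupling [2] or variational methods for convex potentials [3]. In two dimensions, acoustic phonons dress a breather with a static strain field [4], and recent studies of planar lattices rely largely on asymptotics and computation [5,6]. Quasiperiodic localized states have been constructed in special Hamiltonian networks [7] and observed in damped, driven chains [8,9].

Chong et al. [10] studied a hexagonal lattice of repelling magnets that is driven at a light defect. Breathers that originate in a defect mode are called nonlinear localized modes (NLMs). Experimentally and numerically, they found symmetric NLMs and localized states that are not periodic. They also computed asymmetric NLMs for drives away from the coordinate axes. At their main parameter values, they found no asymptotically stable quasiperiodic orbit and could not exclude weak chaos. After changing the mass ratio and drive frequency, they obtained one such orbit numerically.

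We prove that their model has, for any $N$, at least $N$ coexisting attracting quasiperiodic localized states if the damping is weak and the drive is suitably tuned (Theorem 1). We also prove that asymmetric NLMs do not require an oblique drive, and that they exist on the infinite lattice (Theorem 2). We assume neither weak coupling nor a very light defect.

Several ingredients come from earlier work. Our amplitude equations are those of Miles for the forced spherical pendulum [11], and they also describe Kerr resonators [12]. Their steady states, symmetry-breaking threshold, and eigenvalues are known, and limit cycles have been computed [11,12]. The idea that weak damping turns resonant orbits into many attractors is also known [13,14]. To apply it, one must show that infinitely many resonant coefficients are nonzero. The first family of coefficients that we use is essentially due to Kozlov and Treshchev [15]. That family terminates for certain coefficient ratios, which we treat with a reflection argument modeled on the Weyl group of a rank-two root system. To our knowledge, the unbounded number of stable limit cycles is new even for Miles's equations.

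Section II contains the model, its linear theory, and the amplitude equations. We state and prove the theorems in Sec. III and discuss their limits in Sec. IV. The Appendix justifies the amplitude equations.

## II. THEORETICAL SETUP

### A. Model Equations

In [10], neighboring magnets repel with force $Ar^p$. We set $s=-p-1$ and choose units in which the lattice spacing, the bulk mass, and $A$ equal 1. The bond directions are $\mathbf d_j=(\cos(j\pi/3),\sin(j\pi/3))$, and $|x|$ is the graph distance from site $x$ to the origin. The displacement $\mathbf q_x\in\mathbb R^2$ vanishes for $|x|\ge w$, where $2\le w\le\infty$. The potential energy is

$$U(\mathbf q)=\sum_{\rm bonds}V(\mathbf d_j+\mathbf q_{x+\mathbf d_j}-\mathbf q_x),\qquad V(\mathbf r)=|\mathbf r|^{-s}/s .$$

We subtract the constant and linear parts of each term, which does not change the net forces. The equations of motion are

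$$M\ddot{\mathbf q}+\gamma\dot{\mathbf q}+\nabla U(\mathbf q)=a\sin(\omega t)\,\delta_0\mathbf W(\mathbf q_0).\tag{1}$$

The mass $M$ equals $\mu<1$ at the origin and 1 elsewhere, and $\delta_0$ places a vector at the origin. We assume only that $\mathbf W$ is analytic and even, with $\mathbf W(0)=(\cos\phi,\sin\phi)$. The wire force of [10] has these properties.

Throughout, $2<s\le4$. The values in [10] are $s=3.2$, $w=6$, and $\mu\approx0.59$.

### B. Linear Analysis

Let $K$ be the Hessian of $U$ at 0, and let $D\mathbf q$ be the collection of bond differences $\boldsymbol\xi$. A bond with direction $\mathbf d$ contributes $(s+2)|\mathbf d\cdot\boldsymbol\xi|^2-|\boldsymbol\xi|^2$ to $\langle\mathbf q,K\mathbf q\rangle$. Although this expression is indefinite,

$$\tfrac{s-2}{4}\|D\mathbf q\|^2\le\langle\mathbf q,K\mathbf q\rangle\le\lambda_c\|\mathbf q\|^2,\qquad\lambda_c=6s+4.\tag{2}$$

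For the lower bound, interpolate a finitely supported $\mathbf q$ linearly on each triangle, and write the gradient as $\zeta\mapsto c_1\zeta+c_2\bar\zeta$ in complex notation. The three edges give $\sum(\mathbf d\cdot\boldsymbol\xi)^2\ge\frac32|c_2|^2$ and $\sum|\boldsymbol\xi|^2=3(|c_1|^2+|c_2|^2)$. The Jacobians $|c_1|^2-|c_2|^2$ sum to zero over all triangles. Hence $\sum_{\rm bonds}(\mathbf d\cdot\boldsymbol\xi)^2\ge\frac14\|D\mathbf q\|^2$.

For the upper bound, the Fourier symbol is $\sum_{j=0}^2x_j[(s+2)\mathbf d_j\mathbf d_j^T-1]$ with $x_j\in[0,4]$. Its top eigenvalue is $\frac s2(\sum x_j+Z)+Z$, where $Z=|\sum x_je^{2\pi ij/3}|$. We have $Z\le4$ and $Z\le\sum(4-x_j)$. Equality holds at $(0,4,4)$, so $\lambda_c$ is the squared cutoff frequency.

By symmetry, the block of $(\lambda-K)^{-1}$ at the origin is a scalar $G(\lambda)$. Thus $K\mathbf q=\lambda M\mathbf q$ has a nonzero solution with $\lambda>\lambda_c$ exactly when

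$$(1-\mu)\lambda G(\lambda)=1 .$$

By the spectral theorem, $\lambda G(\lambda)$ decreases strictly to 1. There is therefore a unique root $\lambda=\omega_d^2$ for $\mu$ in an interval $(0,\mu_w)$, and $\lambda\to\infty$ as $\mu\to0$. The eigenspace consists of the defect modes

$$\Phi z=G(\lambda)^{-1}(\lambda-K)^{-1}\delta_0z,\qquad z\in\mathbb C^2 .$$

Expanding in powers of $K-\lambda_c/2$ gives a decay estimate that holds for every $w$:

$$|(\Phi z)_x|\le\frac{\lambda}{\lambda-\lambda_c}\Big(\frac{\lambda_c}{2\lambda-\lambda_c}\Big)^{|x|}|z|.\tag{3}$$

For finite $w$, all other normal frequencies satisfy $0<\omega_i\le\sqrt{\lambda_c}<\omega_d$.

Let $\mathbf r_n$ equal $e^{inj\pi/3}\mathbf d_j$ at the six sites $\mathbf d_j$ and vanish elsewhere. The diagonal blocks of $K$ equal $3s$, and the radial–radial entry between adjacent sites of this ring is $(s+4)/4$. Therefore

$$\langle\mathbf r_n,K\mathbf r_n\rangle=18s+3(s+4)\cos(n\pi/3).\tag{4}$$

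For $s=3.2$, the field $3\delta_0(1,i)-\mathbf r_1$ has Rayleigh quotient $392.4/(18\mu+6)$. This exceeds $\lambda_c=23.2$ at $\mu=0.6$. Hence $(0,\mu_w)$ contains the experimental mass ratio for every $w$.

### C. Amplitude Equations

Let $\mathbf e_\pm=(1,\pm i)/\sqrt2$, $\Phi_\pm=\Phi\mathbf e_\pm$, $\mathcal M=\langle\Phi_+,M\Phi_+\rangle$, and $\mathcal N=\|\Phi_+\|^2$. For $g,F>0$ and small $\varepsilon$, we write

$$\gamma=\frac{2\mathcal M}{\mathcal N}g\varepsilon^2,\qquad a=8(\omega_d\mathcal M)^{3/2}F\varepsilon^3,\qquad\omega=\omega_d+\Delta\varepsilon^2,\tag{5}$$

$$\mathbf q=\mathbf c\,e^{i\omega t}+\text{c.c.}+o(\varepsilon),\qquad\mathbf c=\varepsilon\sqrt{2\omega_d\mathcal M}\,\Phi z,\qquad z=i(ue^{-i\phi}\mathbf e_++ve^{i\phi}\mathbf e_-).\tag{6}$$

The amplitudes $u,v$ of the two circular polarizations depend on $\tau=\varepsilon^2t$.

Let $U_3,U_4$ be the third and fourth derivatives of $U$ at 0. At order $\varepsilon^2$, Eq. (1) gives the mean displacement $-K^{-1}U_3(\mathbf c,\bar{\mathbf c})$ and the second harmonic $\frac12(4\lambda-K)^{-1}U_3(\mathbf c,\mathbf c)$. These fields are invariant under rotation by $\pi$, so they vanish at the origin and $M$ drops out. For $w=\infty$, Eq. (2) defines $K^{-1}$ on these forces, because they lie in the range of $D^*$.

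At order $\varepsilon^3$, projecting the first harmonic onto the defect modes gives

$$z'=-(g+i\Delta)z+i\partial_{\bar z}\mathcal H-\sqrt2F\,\mathbf W(0),$$

$$\mathcal H=\tfrac14U_4(\Phi z,\Phi z,\Phi\bar z,\Phi\bar z)-\tfrac12\|U_3(\Phi z,\Phi\bar z)\|_0^2+\tfrac14\|U_3(\Phi z,\Phi z)\|_2^2 .$$

Here $\|\mathbf f\|_0^2=\langle\mathbf f,K^{-1}\mathbf f\rangle$ and $\|\mathbf f\|_2^2=\langle\mathbf f,(4\lambda-K)^{-1}\mathbf f\rangle$.

Set $Q=U_4(\Phi_+,\Phi_+,\Phi_-,\Phi_-)$, $\mathbf f_0=U_3(\Phi_+,\Phi_-)$, and $\mathbf f_2=U_3(\Phi_+,\Phi_+)$. The fields $\mathbf f_0,\mathbf f_2,\bar{\mathbf f}_2$ lie in different eigenspaces of the rotation by $\pi/3$, so they are orthogonal in both norms. The same symmetry eliminates the phase-dependent terms of $U_4$. With $I=|u|^2$ and $J=|v|^2$, we obtain $\mathcal H=\frac\alpha2(I^2+J^2)+\beta IJ$, where

$$\alpha=\tfrac12Q-\|\mathbf f_0\|_0^2+\tfrac12\|\mathbf f_2\|_2^2,\qquad\beta=Q-\|\mathbf f_0\|_0^2-\|\mathbf f_2\|_0^2+\|\mathbf f_0\|_2^2 .$$

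The amplitude equations, which do not depend on $\phi$, are

$$u'=(-g+iX)u+iF,\qquad v'=(-g+iY)v+iF,\tag{7}$$

with $X=\alpha I+\beta J-\Delta$ and $Y=\beta I+\alpha J-\Delta$.

We need two nondegeneracy conditions:

$$\beta(\alpha-\beta)(\alpha+2\beta)\neq0,\tag{8}$$

$$\omega_d\ne\omega_i+\omega_j\quad\text{for all }i,j\qquad(\text{only if }w<\infty).\tag{9}$$

**Lemma 1.** *The set $\mathcal E_w\subset(0,\mu_w)$ on which (8) or (9) fails is finite for $w<\infty$ and discrete for $w=\infty$.*

*Proof.* The coefficients $\alpha,\beta$ are analytic in $\lambda>\lambda_c$, and they are rational if $w<\infty$. For (8), it suffices to show that each factor has a nonzero limit as $\lambda\to\infty$.

In this limit, $\Phi\to\delta_0$ and the terms $\|\cdot\|_2^2$ vanish. With $\partial_\pm=\mathbf e_\pm\cdot\nabla$ and polar coordinates $(r,\theta)$,

$$\partial_+\partial_-V=\tfrac s2r^{-s-2},\qquad\partial_+^2V=\tfrac{s+2}2r^{-s-2}e^{2i\theta}.$$

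Differentiating at the six neighbors gives $Q=\frac32s(s+2)^2$, $\langle\mathbf r_0,\mathbf f_0\rangle=-3s(s+2)$, and $\langle\mathbf r_2,\mathbf f_2\rangle=-3(s+2)^2$. Write $\|\mathbf f_n\|_0^2=\frac14s(s+2)^2C_n$. Up to the positive factor $\frac14s(s+2)^2$, the limits are

$$\beta=6-C_0-C_2,\qquad\alpha-\beta=C_2-3,\qquad\alpha+2\beta=15-3C_0-2C_2 .$$

The Cauchy–Schwarz inequality $\|\mathbf f\|_0^2\ge|\langle\mathbf r,\mathbf f\rangle|^2/\langle\mathbf r,K\mathbf r\rangle$ and Eq. (4) yield

$$C_0\ge\frac{12s}{7s+4},\qquad C_2\ge\frac{24(s+2)^2}{s(11s-4)}.$$

The first bound increases with $s$ and the second decreases. Thus $C_0\ge4/3$ and $C_2\ge6.8$ on $(2,3]$, while $C_0\ge1.44$ and $C_2\ge5.4$ on $[3,4]$. In both cases, $\beta<0$, $\alpha-\beta>0$, and $\alpha+2\beta<0$.

For (9), the eigenvalues of the symmetric matrix $M^{-1/2}KM^{-1/2}$ can be labeled analytically for $0<\mu<2$ by Rellich's theorem [16]. Each function $\omega_d-\omega_i-\omega_j$ is positive for small $\mu$. It therefore has finitely many zeros in $(0,\mu_w]$. ∎

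By a *family of NLMs*, we mean $2\pi/\omega$-periodic solutions of the form (6), with constant $(u,v)$, for fixed $(g,F,\Delta)$ and all small $\varepsilon$. For $w=\infty$, we work in the space defined in the Appendix. A family is *asymmetric* if $|u|\neq|v|$, in which case the defect traces an ellipse to leading order. We call a steady state or limit cycle of (7) *stable* if it is hyperbolic and attracting.

The following statement is proved in the Appendix.

**Proposition 1.**

*(a) The amplitudes of a family of NLMs form a steady state of (7). Each steady state with invertible Jacobian generates a family. For $w=\infty$, these NLMs have finite energy and exponentially decaying velocities.*

*Now let $w<\infty$ and assume (9).*

*(b) A stable steady state generates a family of asymptotically stable NLMs.*

*(c) Fix $g$. Suppose that a stable limit cycle depends analytically on $(F,\Delta)$ in a compact rectangle, and that its frequency is nonconstant in $\Delta$ for each $F$. For small $\varepsilon$, Eq. (1) has an attracting invariant two-torus of the form (6) throughout the rectangle. The flow on it is quasiperiodic, with two incommensurate frequencies, outside a parameter set whose area tends to zero with $\varepsilon$.*

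The tori lie in the phase space extended by the phase of the drive.

## III. MAIN RESULTS

**Theorem 1.** *Let $2<s\le4$, $2\le w<\infty$, and let $\mu\in(0,\mu_w)$ lie outside the finite set $\mathcal E_w$. For every angle $\phi$ and every $N$, there is a rectangle $\mathcal R$ of positive area with the following properties.*

*(a) If $\gamma>0$ is sufficiently small and $(a\gamma^{-3/2},(\omega-\omega_d)/\gamma)\in\mathcal R$, then Eq. (1) has $N$ disjoint attracting invariant two-tori.*

*(b) On each torus, the defect oscillates with amplitude of order $\gamma^{1/2}$ and $\mathbf q=\Phi\mathbf q_0+O(\gamma)$, where $\Phi$ obeys (3).*

*(c) The fraction of $\mathcal R$ on which all $N$ tori are quasiperiodic, with two incommensurate frequencies, tends to 1 as $\gamma\to0$.*

**Theorem 2.** *Let $2<s\le4$, $2\le w\le\infty$, and $\mu\in(0,\mu_w)\setminus\mathcal E_w$. For every $\phi$, asymmetric families of NLMs exist. The infimum of $a/a_c$ over these families equals 1, where*

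$$a_c^2=\frac{64(\gamma\omega_d\mathcal N)^3}{3\sqrt3\,|\alpha-\beta|}.$$

*For $w<\infty$, asymptotically stable asymmetric families exist for an open set of $(g,F,\Delta)$.*

For $\phi=0$ and $\phi=\pi/2$, the model of [10] is symmetric under reflection in the drive axis. The asymmetry in Theorem 2 is then spontaneous.

### A. Asymmetric NLMs

We prove Theorem 2 by combining Lemma 1 and Proposition 1 with the known steady-state algebra of (7) [11,12].

A steady state satisfies $I(g^2+X^2)=J(g^2+Y^2)=F^2$ and $X-Y=(\alpha-\beta)(I-J)$. If $I\ne J$, these relations give

$$F^2=-\frac{(g^2-XY)^2+g^2(X+Y)^2}{(\alpha-\beta)(X+Y)}.\tag{10}$$

Conversely, any $X\neq Y$ with $(\alpha-\beta)(X+Y)<0$ determine $F$, $\Delta$, and an asymmetric steady state.

Let $\Sigma=|X+Y|$. If $\Sigma\ge2g$, then $|\alpha-\beta|F^2\ge2g^3$. If $\Sigma<2g$, the inequality $XY<\Sigma^2/4$ gives

$$|\alpha-\beta|F^2>\frac{(g^2+\Sigma^2/4)^2}{\Sigma}\ge\frac{8g^3}{3\sqrt3}.$$

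The last value is approached when $X$ and $Y$ both tend to $-\operatorname{sgn}(\alpha-\beta)g/\sqrt3$. By (5), it corresponds to $a=a_c$.

The eigenvalues of the linearization are $\Lambda-g$, where

$$[\Lambda^2+X(X+2\alpha I)][\Lambda^2+Y(Y+2\alpha J)]=4\beta^2IJXY.$$

For an asymmetric state with $X=0$, the roots are $\Lambda^2=0$ and $\Lambda^2=-Y^2+2\alpha g^2/(\alpha-\beta)$. For large $|Y|$, all eigenvalues have real part $-g$. This gives an open set of stable asymmetric states.

It also shows that the Jacobian determinant, a rational function of $(X,Y)$, is not identically zero. The determinant is thus nonzero on a dense set, which includes points at which (10) is arbitrarily close to its infimum. Proposition 1(a,b) completes the proof. ∎

### B. Resonant Coefficients

We turn to Theorem 1. Write $u=\sqrt Ie^{i\theta_1}$ and $v=\sqrt Je^{i\theta_2}$. For $g=0$, Eq. (7) has the Hamiltonian

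$$E=E_0+F(u+v+\bar u+\bar v),\qquad E_0=\mathcal H-\Delta(I+J).$$

Damping adds $-2gI$ to $I'$ and $-2gJ$ to $J'$, so

$$E'=-2g(I\theta_1'+J\theta_2').\tag{11}$$

A periodic orbit must therefore have zero action $\oint(I\,d\theta_1+J\,d\theta_2)$. We seek such orbits near resonant tori of $E_0$.

For coprime positive integers $l,k$, let $L_{lk}$ be the set of $(I,J)\in\mathbb R^2$ with $lX+kY=0$ and $X\ne0$. Near a point of $L_{lk}$ with $I,J>0$, we remove nonresonant harmonics by Lie transforms, order by order in $F$. At order $F^r$, only harmonics $(n_1,n_2)$ with $|n_1|+|n_2|\le r$ occur. The resonant harmonics are the multiples of $(l,k)$. With $n=l+k$, the result is

$$E=E_0+F^2E_1(I,J,F)+F^n\big(h(I,J)u^lv^k+\text{c.c.}\big)+O(F^{n+1}).\tag{12}$$

We denote the restriction of $h$ to $L_{lk}$ by $h_{lk}$.

At order $n$, the harmonic $(l,k)$ can arise only from $l$ copies of $Fu$ and $k$ copies of $Fv$. We may therefore compute $h$ from the Toda-type Hamiltonian

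$$\mathcal T=E_0(I,J)+u+v .$$

Here $I,J,u,v$ are independent variables, the symplectic form is $dI\wedge d\log u+dJ\wedge d\log v$, and we use power series in $u,v$ modulo $u^{l+1}$ and $v^{k+1}$. This calculation has real coefficients and defines $h_{lk}$ on all of $L_{lk}$.

The result does not depend on how we normalize. Two normal forms differ by a canonical map that changes $I,J,\log u,\log v$ by series without constant terms. Such a map is the time-one flow of a series $\mathcal G$ without constant term. A lowest-degree monomial of $\mathcal G$ other than $u^lv^k$ would leave an uncanceled bracket with $E_0$. Hence $\mathcal G$ contains only $u^lv^k$, and it changes $h$ by a multiple of $lX+kY$.

**Lemma 2.** *Assume (8). There are infinitely many coprime pairs $l>k\ge1$, independent of $\Delta$, such that $h_{lk}$ has no zeros and the numbers*

$$\kappa_{lk}=\alpha(l^2+k^2)+2\beta lk$$

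*are nonzero and have one sign.*

*Proof.* We first eliminate the term $u$ from $\mathcal T$ exactly. Suppose that $\alpha\neq0$, let $b=\alpha u/(2X^2)$, and define

$$\tilde I=I-\frac{u}{X(1+b)},\quad\tilde J=J,\quad\tilde u=\frac{u}{(1+b)^2},\quad\tilde v=v(1+b)^{-2\beta/\alpha}.$$

The symplectic form equals

$$\alpha^{-1}dX\wedge d\log u+dJ\wedge d\log(vu^{-\beta/\alpha}).\tag{13}$$

The map preserves $vu^{-\beta/\alpha}$. Moreover, $\tilde X=X(1-b)/(1+b)$, so

$$d\tilde X\wedge d\log\tilde u=\frac{(1-b)^2+4b}{b(1+b)^2}\,dX\wedge db=dX\wedge d\log u .$$

The map is therefore canonical. Substitution gives $E_0(\tilde I,J)+\tilde u=E_0(I,J)$, and $\mathcal T$ becomes

$$E_0+v(1+b)^{-2\beta/\alpha}.\tag{14}$$

For $\alpha=0$, we take the limit of the map, and the last factor becomes $e^{-\beta u/X^2}$.

Modulo $v^2$, removing the other monomials does not affect the coefficient of $u^lv$. Hence (compare [15])

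$$h_{l1}=\frac1{l!}\Big(\frac{-1}{2X^2}\Big)^l\prod_{r=0}^{l-1}(2\beta+r\alpha).\tag{15}$$

If $2\beta+r\alpha\neq0$ for all integers $r\ge0$, the pairs $(l,1)$ with large $l$ prove the lemma.

Otherwise, $2\beta=-m\alpha$ for an integer $m\ge0$, and (8) forces $\alpha\ne0$ and $m\ge2$. Now (14) is $E_0+v(1+b)^m$. Consider the involution

$$\iota:(X,J,b,v)\mapsto(-X,\,J,\,1/b,\,vb^m).$$

It sends $u$ to $ub^{-2}$, so it preserves both terms of (13). It preserves $v(1+b)^m$. It also preserves $E_0$, which is $X^2/(2\alpha)$ plus a function of $J$. Finally, it sends $Y$ to $Y+mX$, and thus maps $L_{lk}$ bijectively to $L_{mk-l,k}$ when $0<l<mk$.

For such a pair, normalize (14) modulo $v^{k+1}$ near a point of $L_{lk}$. The generators contain only monomials $b^{n_1}v^{n_2}$ with $1\le n_2\le k$ and $0\le n_1\le mn_2$, with coefficients that depend on $(X,J)$. This class is closed under Poisson brackets and under $\iota$. Its only resonant monomial is $b^lv^k$.

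Conjugating by $\iota$ gives a normalization of the same Hamiltonian near the image point. The resonant monomial is now $b^{mk-l}v^k$, and its coefficient is the old one evaluated at $(-X,J)$. Consequently,

$$h_{lk}\text{ has no zeros}\iff h_{mk-l,k}\text{ has no zeros}.$$

Exchanging $(u,I)$ with $(v,J)$ gives the same equivalence between $h_{lk}$ and $h_{kl}$.

By (15), $h_{m1}$ has no zeros. Alternating the two equivalences produces all pairs $(k_{r+1},k_r)$ with

$$k_0=1,\qquad k_1=m,\qquad k_{r+1}=mk_r-k_{r-1}.$$

Since $m\ge2$, this sequence increases strictly, and consecutive terms are coprime. The recursion preserves $l^2+k^2-mlk=1$, so $\kappa_{lk}=\alpha$ for every pair. ∎

### C. Quasiperiodic States

**Proposition 2.** *Assume (8). For every $N$, there is a compact rectangle of $(F,\Delta)$ on which Eq. (7) has $N$ distinct stable limit cycles for all sufficiently small $g>0$. Each satisfies the hypotheses of Proposition 1(c).*

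*Proof.* Choose $N$ pairs from Lemma 2. Let $1\le|\Delta|\le2$, with the sign of $\Delta$ equal to the common sign of $\kappa=\kappa_{lk}$. For each pair, consider the torus

$$I=l\rho_*,\qquad J=k\rho_*,\qquad\rho_*=(l+k)\Delta/\kappa>0 .$$

On it,

$$X=k\nu,\qquad Y=-l\nu,\qquad\nu=(\alpha-\beta)(l-k)\Delta/\kappa\neq0 .$$

Thus the torus lies over $L_{lk}$, and its unperturbed orbits have zero action.

*Step 1: an elliptic orbit with zero action for $g=0$.* Choose integers $l',k'$ with $l'k-k'l=\operatorname{sgn}\nu$. In the normal form (12), introduce canonical variables by

$$\psi=l\theta_1+k\theta_2,\quad\vartheta=l'\theta_1+k'\theta_2,\quad I=l\rho+l'R,\quad J=k\rho+k'R .$$

At $(\rho,R)=(\rho_*,0)$, we have $\partial_\rho E_0=0$, $\partial_\rho^2E_0=\kappa$, and $\partial_RE_0=|\nu|$. The resonant term is $2F^n\hat h\cos\psi$, where $\hat h=hI^{l/2}J^{k/2}$ is nonzero there.

Follow a trajectory from $\vartheta=0$ to $\vartheta=2\pi$. Let $[\rho]$ and $[\psi]$ be the increments, and let $\mathcal A=\int(\rho\,d\psi+R\,d\vartheta)$. We solve

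$$\mathcal A-\rho[\psi]=0,\qquad[\psi]=0,\qquad F^{-n}[\rho]=0$$

for the initial values $(R,\rho,\psi)$.

These equations extend analytically to $F=0$. There they have the solutions $R=0$, $\rho=\rho_*$, $\psi\in\{0,\pi\}$. The Jacobian is triangular, with diagonal entries $2\pi$, $T_0\kappa$, and $2T_0\hat h\cos\psi$, where $T_0=2\pi/|\nu|$. Both solutions therefore continue to small $F$.

Energy conservation and $\partial_RE\ne0$ imply that $R$ also returns to its initial value. We obtain periodic orbits with zero action. The action is also zero in the original variables, because Lie transforms preserve the actions of closed loops.

Within an energy level, the linearized return map in $(\rho,\psi)$ has determinant 1 and equals

$$B=\begin{pmatrix}1+O(F^n)&2T_0\hat hF^n\cos\psi+O(F^{n+1})\\T_0\kappa+O(F)&1+O(F^n)\end{pmatrix}.$$

Hence

$$2-\operatorname{tr}B=\det(B-1)=-2T_0^2\kappa\hat hF^n\cos\psi+O(F^{n+1}).$$

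For one of the two orbits, this quantity is small and positive. That orbit has two nonreal multipliers on the unit circle. We fix a small $F_0$ that works for all $N$ pairs and restrict $F$ to $[F_0/2,F_0]$.

*Step 2: damping.* Use coordinates $(E,\xi)$, with $\xi\in\mathbb R^2$, on a section transverse to the elliptic orbit. By (11), the return map has the form

$$(E,\xi)\mapsto\big(E-2g\mathcal A(E,\xi,g),\ \Xi(E,\xi,g)\big),$$

where $\mathcal A$ is now the action along the trajectory in the original variables. At $g=0$, the equation $\Xi=\xi$ determines $\xi$ in terms of $E$, because $B-1$ is invertible. Along this family of periodic orbits, $d\mathcal A/dE$ equals the period and is nonzero. The implicit function theorem therefore solves $\mathcal A=0$ and $\Xi=\xi$ for small $g$. This gives a periodic orbit of (7), with some period $T$.

The time-$T$ flow multiplies the symplectic form by $e^{-2gT}$. Its multipliers are thus invariant under $\sigma\mapsto e^{-2gT}/\sigma$ (compare [17]). The trivial multiplier 1 is paired with $e^{-2gT}$. The other two remain nonreal, so they are paired with each other and have modulus $e^{-gT}$. The cycle is stable.

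By compactness, one bound on $g$ works for all $N$ pairs on the whole rectangle. The cycles are distinct because $I/J$ is close to $l/k$, and they depend analytically on $(F,\Delta)$. Each frequency is close to $|\nu|$, which doubles across the interval of $\Delta$. The frequency is therefore nonconstant. ∎

*Proof of Theorem 1.* Lemma 1 supplies (8) and (9). Fix $g$ as in Proposition 2, and apply Proposition 1(c) to each of the $N$ cycles. Equation (5) determines $\varepsilon$ from $\gamma$ and converts the rectangle of $(F,\Delta)$ into $\mathcal R$. The union of the $N$ exceptional parameter sets has area tending to zero. Part (b) follows from the change of variables (A2) in the Appendix. ∎

Two of the three restrictions in (8) are necessary for Proposition 2. If $\beta=0$, Eq. (7) splits into two planar systems with negative divergence. If $\alpha=\beta$, then $|u-v|$ decays exponentially, which leaves one such system. Neither case has a limit cycle.

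## IV. CONCLUSIONS

We have proved that the hexagonal magnetic lattice supports attracting quasiperiodic localized states, and that the number of them that can coexist is unbounded as the damping tends to zero. Each state is close to a superposition of two counter-rotating defect modes with frequencies $\omega+k\nu\varepsilon^2$ and $\omega-l\nu\varepsilon^2$. Their amplitude ratio is close to $\sqrt{l/k}$, independently of the material parameters. We have also proved that asymmetric NLMs exist for every drive direction, on finite and infinite lattices.

These results have limits. We give no numerical bound on the required damping, and we do not locate the finitely many exceptional mass ratios. The theorems therefore do not identify the particular states measured in [10]. Those states have a strong peak at the drive frequency, whereas ours are dominated by two sidebands.

Several questions remain open. Our construction of tori needs a finite lattice, since acoustic modes close the spectral gap when $w=\infty$. It would also be useful to estimate the basins of the tori, to include long-range magnetic forces, and to decide whether the model has chaotic localized states.

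## APPENDIX: PROOF OF PROPOSITION 1

### 1. Periodic solutions

Set $\theta=\omega t$, and split $\mathbf q$ into its mean $\mathbf q^{\rm s}$ and its oscillating part $\mathbf q^{\rm o}$. For finite $w$, we use periodic $H^2$ functions of $\theta$.

For $w=\infty$, we impose $\mathbf q_x(\theta+\pi)=-\mathbf q_{-x}(\theta)$. Equation (1) respects this symmetry because $\mathbf W$ is even. The drive then has zero mean, and $\mathbf q^{\rm s}$ is odd in $x$. We take $\mathbf q^{\rm s}$ in the completion of the finitely supported odd fields under $\|D\cdot\|$. We take $\mathbf q^{\rm o}\in H^2(\mathbb T;\ell^2_c)$, where $\ell_c^2$ has weight $e^{c|x|}$ and $c>0$ is small.

A bond force differs from its value at $D\mathbf q^{\rm s}$ by terms with a factor of $D\mathbf q^{\rm o}$. Thus (1) defines an analytic map near zero. Its mean lies in the dual of the static space, and its oscillating part lies in $L^2(\mathbb T;\ell^2_c)$.

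Linearize at $\gamma=a=0$ and $\omega=\omega_d$. The static operator $K$ is an isomorphism by (2). On harmonic $n$, the operator is $K-n^2\lambda M$. For $|n|\ge2$, its inverse has norm $O(n^{-2})$. For $n=\pm1$, it is a rank-two perturbation of the invertible operator $K-\lambda$, and its kernel and cokernel are the defect modes. These properties persist in $\ell_c^2$, because conjugation by the weight changes $K$ by $O(c)$.

Lyapunov–Schmidt reduction now gives an analytic equation for $z$. Its expansion is the calculation of Sec. II C with constant $z$. After division by $\varepsilon^3$, it is the steady form of (7) plus $O(\varepsilon)$. Letting $\varepsilon\to0$ proves the first claim of (a). The implicit function theorem proves the remaining claims.

### 2. Normal form

Let $w<\infty$. The other modes are damped as weakly as the defect modes, so we must retain them. In complex normal coordinates, the quadratic Hamiltonian is

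$$H_2=\omega_d|\zeta|^2+\langle\eta,\Omega\eta\rangle,\qquad\zeta\in\mathbb C^2,\quad\Omega=\operatorname{diag}(\omega_i).$$

Consider a cubic or quartic monomial of degree at most two in $(\eta,\bar\eta)$. By (9) and $0<\omega_i<\omega_d$, it can be resonant only if it has equal degrees in $\zeta$ and $\bar\zeta$, and if its $\eta$-dependence is absent or has the form $\eta_i\bar\eta_j$ with $\omega_i=\omega_j$. Birkhoff normalization therefore gives

$$H=H_2+H_4(\zeta)+\langle\eta,S(\zeta)\eta\rangle+O(|\eta|^3)+O(|(\zeta,\eta)|^5).\tag{A1}$$

The matrix $S$ is Hermitian, commutes with $\Omega$, and is quadratic in $(\zeta,\bar\zeta)$. Both $H_4$ and $S$ are invariant under a phase rotation of $\zeta$.

A linear change of variables $1+O(\gamma)$ removes the nonresonant part of the linear damping. What remains in the $\eta$ equation is $-\varepsilon^2\Gamma\eta$. On each eigenspace of $\Omega$, the matrix $\varepsilon^2\Gamma$ is $\gamma/2$ times the Euclidean Gram matrix of the $M$-orthonormal modes. Thus $\Gamma$ is positive definite and commutes with $\Omega$. The other terms due to damping are $O(\gamma|(\zeta,\eta)|^2+\gamma^2|(\zeta,\eta)|)$.

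Now substitute

$$\zeta=2\omega_d\mathcal M\varepsilon e^{i\omega t}z+\varepsilon^3\zeta_3e^{-i\omega t},\qquad\eta=\varepsilon^{5/2}y+\varepsilon^3\eta_3(\omega t)+\varepsilon^4\eta_4(z,\omega t).\tag{A2}$$

Choose $\zeta_3$ and $\eta_3$ to cancel the nonresonant parts of the leading drive. The terms of order $\varepsilon^4$ in the $\eta$ equation are independent of $y$ and are trigonometric polynomials in $\omega t$. We choose $\eta_4$ to cancel them, which is possible because no $\omega_i$ is a multiple of $\omega_d$.

The remaining errors are $O(\varepsilon^4)$ in the $\zeta$ equation and $O(\varepsilon^5)$ in the $\eta$ equation. The latter includes all terms quadratic in $\eta$.

Rescale time so that the drive period is $T_d=2\pi/\omega_d$, and absorb constant factors and the resulting detuning of $\Omega$ into $S$. We obtain

$$\dot z=\varepsilon^2\mathcal F(z)+O(\varepsilon^3),\qquad\dot y=i\Omega y+\varepsilon^2\big(iS(z)-\Gamma\big)y+O(\varepsilon^{5/2}).\tag{A3}$$

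The remainders are $T_d$-periodic. Their estimates hold on bounded sets, with any fixed number of derivatives in $(z,y,F,\Delta)$.

Dropping the remainders and setting $y=0$ gives an approximate solution of (1) through order $\varepsilon^3$. The solvability calculation of Sec. II C therefore identifies $z'=\mathcal F(z)$ with (7).

### 3. Attractors and quasiperiodicity

We use three classical results.

1. Suppose that a smooth map has a normally attracting invariant circle on which it acts as a rotation. For each finite $r$, every sufficiently $C^r$-close map has a unique nearby invariant circle. This circle attracts a fixed neighborhood and is $C^r$-close to the original, jointly with any parameters [18].
2. There is a finite $r$ with the following property. For circle maps $\theta\mapsto\theta+\varrho+\chi(\theta,\varrho)$, with $\varrho$ in a bounded interval, the measure of the parameters with rational rotation number tends to zero with $\|\chi\|_{C^r}$ [19].
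3. A $C^2$ circle diffeomorphism with irrational rotation number is conjugate to a rotation (Denjoy's theorem).

Let $P$ be the period map of (A3), and let $n_\varepsilon=\lfloor\varepsilon^{-2}\rfloor$. The substitution $y=e^{i\Omega t}\tilde y$ removes the term $i\Omega y$, because $\Omega$ commutes with $S$ and $\Gamma$. By Gronwall's inequality, $P^{n_\varepsilon}$ is $O(\varepsilon^{1/2})$-close in $C^r$ to

$$(z,y)\mapsto\big(\varphi(z),\ \mathcal U\,\mathcal Y(z)y\big).\tag{A4}$$

Here $\varphi$ is the time-$T_d$ map of (7), $\mathcal Y$ is the corresponding propagator of $iS-\Gamma$, and $\mathcal U=e^{i\Omega n_\varepsilon T_d}$. Since $S$ is Hermitian and $\Gamma>0$, we have $\|\mathcal Y\|\le c_0<1$. The unitary matrix $\mathcal U$ ranges over a compact group, so the perturbation arguments below are uniform in $\mathcal U$.

A stable steady state of (7), together with $y=0$, is a hyperbolic sink of (A4). Hence $P^{n_\varepsilon}$ has a unique nearby fixed point, which is attracting. Its image under $P$ is another nearby fixed point, so the two coincide. This proves (b).

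A stable cycle of (7), together with $y=0$, is a circle for (A4) of the type in the first result. Hence $P^{n_\varepsilon}$ has an attracting invariant circle. By the same uniqueness argument, this circle is invariant under $P$. Its trajectories sweep out the required torus.

Parametrize the circle by the phase of the cycle, whose frequency we denote by $\nu_c(F,\Delta)$. Then $P^{n_\varepsilon}$ acts by

$$\theta\mapsto\theta+T_d\,\nu_c(F,\Delta)+o(1),$$

with the error measured in $C^r$ in $(\theta,\Delta)$. For fixed $F$, the analytic function $\partial_\Delta\nu_c$ has finitely many zeros. Away from them, we use $\varrho=T_d\nu_c$ as the parameter. The second result shows that the set of $\Delta$ with rational rotation number has measure tending to zero. Dominated convergence in $F$ gives the same conclusion for area in the rectangle.

For all other parameters, $P$ has irrational rotation number on the circle. By Denjoy's theorem, the flow on the torus is conjugate to a linear flow with two incommensurate frequencies. This proves (c). ∎
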